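\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Anderson localization via Cartan's estimate]
{Anderson localization of long-range quasi-periodic operators via Cartan's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Anderson localization for long-range
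quasi-periodic operators on $\Z^d$ with a large trigonometric potential and a fixed
Diophantine frequency. The exceptional set of phases has Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

We study the self-adjoint operators on $\ell^2(\Z^d)$ given by
\begin{equation}\label{op}
(H_{v,\varepsilon w,\alpha,x}u)_n=\varepsilon\sum_{k\in\Z^d}w_ku_{n+k}
+v(x+\langle n,\alpha\rangle)u_n ,
\end{equation}
with frequency $\alpha\in\T^d$, phase $x\in\T$, a real potential $v$, and exponentially
decaying hopping $w_k=\overline{w_{-k}}$. Aubry duality \cite{AA} exchanges the roles of
$v$ and $w(\theta)=\sum w_ke^{2\pi\ii\langle k,\theta\rangle}$. For $v=2\cos2\pi x$ the
dual is a Schr\"odinger operator on $\Z$, and when $d=1$ and both functions are cosines,
\eqref{op} is a multiple of the almost Mathieu operator. We speak of \emph{Anderson
localization} (AL) when $\ell^2(\Z^d)$ has an orthonormal basis of exponentially decaying
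eigenfunctions.

Proofs of AL have to exclude either frequencies or phases. With the \emph{phase fixed} and
frequencies excluded, general analytic potentials were treated by Bourgain and Goldstein
\cite{BG}, and in higher dimension in \cite{BGS,Bou}. With the \emph{frequency fixed}, the
model result is Jitomirskaya's theorem on the almost Mathieu operator \cite{J}. Potentials
shaped like the cosine have been handled by
\begin{itemize}
\item multi-scale analysis, starting with Fr\"ohlich, Spencer and Wittwer \cite{FSW};
\item KAM-type diagonalization, as in Sinai \cite{S} and Chulaevsky and Dinaburg \cite{CD};
\item reducibility of the dual $\mathrm{SL}(2,\mathbb R)$ cocycle \cite{AYZ,JK}.
\end{itemize}

For general analytic $v$ and a fixed Diophantine frequency, Eliasson \cite{E97,E02} obtained
pure point spectrum, without exponential decay. AL was proved in 2026: by Cao, Shi and Zhang
\cite{CSZ} for Schr\"odinger operators with analytic $v$, using multi-scale analysis; by
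Wang, You and Zhou \cite{WYZ} for \eqref{op} with trigonometric $v$, using duality; and by
Li, Wang, You and Zhou \cite{LWYZ}, who extended the second approach to analytic $v$.
This note gives an elementary proof of the theorem of \cite{WYZ}. We write
$|k|=|k_1|+\dots+|k_d|$.

\begin{theorem}\label{main}
Suppose that $\dist(\langle k,\alpha\rangle,\Z)\ge\gamma|k|^{-\tau}$ for all $k\ne0$, where
$\gamma,\tau>0$. Let $v$ be a non-constant real trigonometric polynomial, and let
$|w_k|\le C_0e^{-c|k|}$ with $c>0$. There is
$\varepsilon_0=\varepsilon_0(d,\gamma,\tau,v,C_0,c)>0$ such that, for each
$|\varepsilon|<\varepsilon_0$, the operator $H_{v,\varepsilon w,\alpha,x}$ has AL for all $x$
outside a set of Hausdorff dimension zero, and so for a.e.\ $x$. For these $x$, every
eigenfunction is $O(e^{-c|n|/4})$.
\end{theorem}

Constant $v$ must be excluded, here as in \cite{WYZ}, since \eqref{op} is then a
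convolution.

Let us compare the proofs. The argument of \cite{WYZ} rests on three substantial theorems:
Eliasson's pure point theorem, and two results of Wang, Xu, You and Zhou \cite{WXYZ}, namely
reducibility of the dual cocycle off a zero-dimensional set of energies and absolute
continuity of the integrated density of states. We use none of them. Our tools are the
spectral theorem, the contraction principle and elementary complex analysis. Three points
account for the saving.
\begin{enumerate}
\item The cocycle is never reduced. At each scale we conjugate it, on small complex discs of
energies, to a constant plus a small error. The conjugacies need not converge, and a very
crude bound on them is enough.
\item The only non-degeneracy passed from one scale to the next is that certain holomorphic
functions are not too small at \emph{one point} of the disc. Cartan's estimate does the rest.
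It replaces the higher order transversality estimates of \cite{E02,K,WXYZ}.
\item Phases are removed directly, so the density of states plays no role. Decay follows from
one weighted $\ell^1$ inequality, valid for all polynomially bounded solutions, so completeness
comes from Shnol's theorem.
\end{enumerate}

The ingredients have a history. The closest work is \cite{WXYZ}, from which we take the
function $\Delta_\zeta$ below; see also \cite{K,HeY}. Removing resonances by a shift goes back
to \cite{MP,E92}, and doing so in a strip of fixed width to \cite{Cha}. Eliminating all
non-resonant terms at once is an idea of Hou and You \cite{HoY}. Applying Cartan's estimate at
a point supplied by an earlier scale is the method of \cite{BGS}. Deducing decay from the
absence of double resonances is classical \cite{FSW}. Proposition~\ref{decay} can be read as a
finite-scale version of the rigidity argument of \cite{WYZ}.

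\section{Aubry duality and normal forms}

Write $v(x)=V(e^{2\pi\ii x})$, where $V(z)=\sum_{|j|\le\ell}v_jz^j$ and
$v_{\pm\ell}\neq0$, and put $m=2\ell$. We may assume that
\begin{equation}\label{gcd}
\gcd\{j:v_j\ne0\}=1 .
\end{equation}
Indeed, if $v(x)=\tilde v(gx)$ with $g\in\mathbb N$, then
$H_{v,\varepsilon w,\alpha,x}=H_{\tilde v,\varepsilon w,g\alpha,gx}$, and $g\alpha$ is
Diophantine with constants $\gamma g^{-\tau},\tau$. Fix a compact interval $J$ containing the
spectra for all $x$ and all $|\varepsilon|\le1$. Set
\[
\omega^k=e^{2\pi\ii\langle k,\alpha\rangle},\qquad z_n=e^{2\pi\ii x}\omega^n,\qquad
\ee_k(\theta)=e^{2\pi\ii\langle k,\theta\rangle},
\]
so that $|\omega^k-1|\ge\gamma|k|^{-\tau}$ for $k\ne0$. The letter $C$ denotes varying positive
constants that depend only on $d,\gamma,\tau,v,C_0,c$. The scale parameter $t$ is always larger
than a threshold depending on the same data, and $M=e^t$.

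For an open disc $D\subset\C$ and $h>0$, let $\mathcal B_h(D)$ be the Banach algebra of series
$F=\sum_k\hat F(k)\ee_k$ whose coefficients are $m\times m$ matrices, holomorphic in $E\in D$,
with
\[
\|F\|_h=\sum_{k\in\Z^d}e^{h|k|}\sup_{E\in D}\|\hat F(k)\|<\infty .
\]
The map $F\mapsto F^\alpha=F(\cdot+\alpha)$ multiplies $\hat F(k)$ by $\omega^k$ and is an
isometric automorphism. For fixed $E$, the algebra acts on polynomially bounded sequences
$U:\Z^d\to\C^m$ by $(F*U)_n=\sum_k\hat F(k)U_{n-k}$.

Index the coordinates of $y\in\C^m$ by $-\ell\le j<\ell$. The dual cocycle $S=A_0+F_0$ is
defined by $(A_0y)_j=y_{j+1}$ and $(F_0y)_j=0$ for $j<\ell-1$, and
\[
(A_0y)_{\ell-1}=v_\ell^{-1}\Bigl(Ey_0-\sum_{j=-\ell}^{\ell-1}v_jy_j\Bigr),\qquad
(F_0y)_{\ell-1}=-\varepsilon v_\ell^{-1}w(-\theta)\,y_0 .
\]
The eigenvalues of the companion matrix $A_0(E)$ are the roots of $z^\ell(V(z)-E)$, and its
determinant is a nonzero constant. If $u$ is a polynomially bounded solution of
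$H_{v,\varepsilon w,\alpha,x}u=Eu$, then $U_n=(z_n^ju_n)_{-\ell\le j<\ell}$ satisfies
$z_nU_n=(S*U)_n$. Since $z_n=\omega^kz_{n-k}$, multiplication by $z_n$ intertwines the actions
of $B$ and $B^\alpha$. Hence, for invertible $B\in\mathcal B_h(D)$,
\begin{equation}\label{dual}
SB=B^\alpha S'\ \text{ and }\ W=B^{-1}*U\quad\Longrightarrow\quad z_nW_n=(S'*W)_n .
\end{equation}

For an $m\times m$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_m$, listed with
multiplicity, and for $|\zeta|=1$, let
\[
\Delta_\zeta(A)=\prod_{i\ne j}(\lambda_i-\zeta\lambda_j).
\]
Being symmetric in the eigenvalues, this is a polynomial in $\zeta$ and the entries of $A$.
We write $rD$ for the closed disc concentric with $D$ and with $r$ times its radius.

\begin{definition}
Let $E_0\in J$ and $D=\{|E-E_0|<e^{-t}\}$. A \emph{$(t,h)$-normal form at $E_0$} is an identity
$SB=B^\alpha(A+F)$ in $\mathcal B_h(D)$, with $A=A(E)$ independent of $\theta$, such that
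\begin{gather}
\|B^{\pm1}\|_h\le e^M,\qquad \sup_D\|A^{\pm1}\|\le M,\qquad \|F\|_h\le e^{-t^8},\label{N1}\\
\max_{E\in\frac12D}|\Delta_\zeta(A(E))|\ge e^{-t^3}\qquad\text{for every }|\zeta|=1.\label{N2}
\end{gather}
\end{definition}

Everything will follow from the next statement.

\begin{proposition}\label{core}
There are $t_0>1$ and $\varepsilon_0>0$ with the following property. If
$|\varepsilon|<\varepsilon_0$ and $t_{s+1}=t_s^2$, then a $(t_s,c/3)$-normal form exists at
every $E_0\in J$ for every $s\ge0$.
\end{proposition}

We need a resolvent bound and two lemmas. If $\|A\|\le M$ and $0<\rho\le1$, then
\begin{equation}\label{res}
\|(z-A)^{-1}\|\le(3M/\rho)^m\qquad\text{whenever }\dist(z,\sigma(A))\ge\rho .
\end{equation}
This is clear for $|z|>2M$. Otherwise the singular values of $z-A$ are at most $3M$ and their
product is at least $\rho^m$. By the Neumann series, if $\|A'-A\|\le\frac12(\rho/3M)^m$, then
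$\|(z-A')^{-1}\|\le2(3M/\rho)^m$ at the same points $z$. In particular, $\sigma(A')$ lies in
the $\rho$-neighborhood of $\sigma(A)$.

\begin{lemma}[Cartan's estimate]\label{cartan}
Given a normal form and $|\zeta|=1$, there is a set $\mathcal Z_\zeta\subset\frac34D$ of at most
$Ct^3$ points with the following property. If $E\in\frac12D$, $0<\rho\le\frac12$ and
$\dist(E,\mathcal Z_\zeta)\ge\rho$, then the eigenvalues of $A(E)$ satisfy
\[
|\lambda_i-\zeta\lambda_j|\ge\rho^{Ct^3}\qquad\text{for all }i\ne j .
\]
\end{lemma}

\begin{proof}
For $|y|<1$ let $f(y)=(2M)^{-m(m-1)}\Delta_\zeta(A(E_0+y/M))$. This is the product of the
numbers $(\lambda_i-\zeta\lambda_j)/2M$, each of modulus at most $1$, so it suffices to bound
$|f|$ from below. By \eqref{N2}, $|f(a)|\ge e^{-2t^3}$ for some $|a|\le\frac12$. Write $f=bf_1$,
where $b$ is the Blaschke product over the zeros $y_1,\dots,y_\nu$ of $f$ in $|y|\le\frac34$.
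Then $|f_1|\le1$. Each Blaschke factor has modulus at most $\frac{10}{11}$ at $a$, so
$\nu\le Ct^3$. The function $-\log|f_1|$ is nonnegative and harmonic in $|y|<\frac34$, and is at
most $2t^3$ at $a$. By Harnack's inequality it is at most $Ct^3$ on $|y|\le\frac12$. There we
therefore have
\[
|f(y)|\ge e^{-Ct^3}\prod_{r=1}^\nu\frac{|y-y_r|}2 .
\]
Take $\mathcal Z_\zeta=\{E_0+y_r/M:1\le r\le\nu\}$.
\end{proof}

\begin{lemma}\label{shift}
Let $|\lambda_1|,\dots,|\lambda_m|\ge1/M$ and $\delta=M^{-2-3^m\tau}$. There are
$K\in[M,M^{3^{m-1}}]$ and $p_1,\dots,p_m\in\Z^d$ with $|p_j|\le K$ such that, for all $i,j$,
\begin{equation}\label{nonres}
|\lambda_i-\omega^k\lambda_j|\ge\delta\qquad\text{if }|k|\le K^2\text{ and }k\ne p_i-p_j .
\end{equation}
\end{lemma}

\begin{proof}
Start with $K=M$, all $p_j=0$, and the partition of $\{1,\dots,m\}$ into singletons. We update
these data so that $|p_j|\le K$, and so that within each class the points
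$\mu_j=\omega^{-p_j}\lambda_j$ are connected by steps shorter than $\delta$.

Suppose that \eqref{nonres} fails for $i,j,k$, and put $k'=k-p_i+p_j$. Then
$0<|k'|\le K^2+2K$ and $|\mu_i-\omega^{k'}\mu_j|<\delta$. If $i$ and $j$ were in the same
class, we would get
\[
(m+1)\delta>|\mu_j|\,|1-\omega^{k'}|\ge\gamma M^{-1}K^{-3\tau}\ge\gamma M\delta,
\]
which is false. So the classes differ. Subtract $k'$ from $p_r$ for every $r$ in the class of
$j$, which multiplies these $\mu_r$ by $\omega^{k'}$. Merge the two classes and replace $K$ by
$K^3$. There can be at most $m-1$ mergers, so $K\le M^{3^{m-1}}$ throughout, and the process
ends with \eqref{nonres}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
\emph{The first scale.} The polynomial $E\mapsto\Delta_\zeta(A_0(E))$ is not identically zero.
Otherwise, for every $E$ there would be a root $z$ of $V(z)=E$ with $V'(z)=0$ (if $\zeta=1$) or
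with $V(\zeta z)=V(z)$ (if $\zeta\ne1$). This gives infinitely many $z$, so $V'\equiv0$ or
$V(\zeta\,\cdot)\equiv V$. The first is impossible, and the second contradicts \eqref{gcd}.

By compactness, this polynomial has a Taylor coefficient at $E_0$ of modulus at least $1/C$,
uniformly in $E_0\in J$ and $|\zeta|=1$. Its degree is at most $C$, so Cauchy's inequalities give
$\max_{\frac12D}|\Delta_\zeta(A_0)|\ge M^{-C}\ge e^{-t^3}$. Also $\|A_0^{\pm1}\|\le C$ on $D$ and
$\|F_0\|_{c/2}\le C|\varepsilon|$. Thus $(B,A,F)=(I,A_0,F_0)$ is a $(t_0,c/2)$-normal form if
$t_0$ is large and $|\varepsilon|<\varepsilon_0:=e^{-t_0^8}/C$.

We now turn a $(t,h)$-normal form at $E_0$, with $c/3\le h\le c/2$, into a
$(t^2,h-1/t)$-normal form at $E_0$. This suffices, because $\sum_s1/t_s\le c/6$ for large $t_0$.
Put $\eta=e^{-t^8}$ and $D_+=\{|E-E_0|<e^{-t^2}\}$. We work in $\mathcal B_h(D_+)$.

\smallskip
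\emph{Step 1: spectral projections.} Apply Lemma~\ref{shift} to the eigenvalues $\lambda_j$ of
$A(E_0)$. Below, $p$ and $q$ range over the set $\{p_1,\dots,p_m\}$. Let $\Omega_p$ be the union
of the open discs of radius $\delta/4$ about those $\lambda_j$ with $p_j=p$. By \eqref{nonres},
\begin{equation}\label{sep}
|z-\omega^kz'|\ge\delta/2\qquad\text{for }z\in\overline{\Omega}_p,\
z'\in\overline{\Omega}_q,\ |k|\le K^2,\ k\ne p-q .
\end{equation}
The case $k=0$ shows that the sets $\overline\Omega_p$ are disjoint. For $E\in D_+$, the Schwarz
lemma gives $\|A(E)-A(E_0)\|\le2M^2e^{-t^2}$. By \eqref{res} and the remark after it,
$\sigma(A(E))\subset\bigcup_p\Omega_p$, and $\|(z-A(E))^{-1}\|\le M^C$ on each
$\partial\Omega_p$. So the Riesz projections
\[
\Pi_p=\frac1{2\pi\ii}\oint_{\partial\Omega_p}(z-A)^{-1}\,dz
\]
are holomorphic on $D_+$, are bounded by $M^C$, and sum to $I$.

\smallskip
\emph{Step 2: removing the non-resonant terms.} Define the resonant part and the tail of
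$G\in\mathcal B_h(D_+)$ by
\[
\mathcal RG=\sum_{p,q}\Pi_p\hat G(p-q)\Pi_q\,\ee_{p-q},\qquad
\mathcal TG=\sum_{|k|>K^2}\hat G(k)\,\ee_k .
\]
For $|k|\le K^2$ and $k\ne p-q$, Rosenblum's integral \cite{R}
\[
Y_{kpq}=\frac1{(2\pi\ii)^2}\oint_{\partial\Omega_p}\oint_{\partial\Omega_q}
\frac{(z-A)^{-1}\hat G(k)(z'-A)^{-1}}{\omega^kz'-z}\,dz'\,dz
\]
solves $\omega^kY_{kpq}A-AY_{kpq}=\Pi_p\hat G(k)\Pi_q$. To check this, use
$A(z-A)^{-1}=z(z-A)^{-1}-I$ and the same identity for $z'$. The terms coming from $I$ integrate
to zero by \eqref{sep} and Cauchy's theorem. Let $\mathcal YG=\sum Y_{kpq}\ee_k$, summed over these
triples. The linear maps $\mathcal R,\mathcal T,\mathcal Y$ have norm at most $M^C$, and since
$|p-q|\le K^2$,
\begin{equation}\label{hom}
(\mathcal YG)^\alpha A-A\,\mathcal YG=G-\mathcal RG-\mathcal TG .
\end{equation}
As $M^C\eta\ll1$, the map
\[
G\longmapsto F+F\,\mathcal YG-(\mathcal YG)^\alpha(\mathcal RG+\mathcal TG)
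\]
is a contraction of the ball $\|G\|_h\le2\eta$ into itself. Let $G$ be its fixed point and
$Y=\mathcal YG$. Then $\|Y\|_h\le\frac12$, and multiplying out with the help of \eqref{hom} gives
\begin{equation}\label{conj}
(A+F)(I+Y)=(I+Y^\alpha)(A+\mathcal RG+\mathcal TG).
\end{equation}

\smallskip
\emph{Step 3: making the resonant terms constant.} Let $Q=\sum_p\Pi_p\ee_p$. Then
$Q^{-1}=\sum_p\Pi_p\ee_{-p}$ and $\|Q^{\pm1}\|_h\le M^Ce^{hK}$. The matrix
\[
A_+:=(Q^\alpha)^{-1}(A+\mathcal RG)Q=\tilde A+\sum_{p,q}\omega^{-p}\Pi_p\hat G(p-q)\Pi_q,
\qquad \tilde A:=\sum_p\omega^{-p}\Pi_pA,
\]
does not depend on $\theta$. Put $B_+=B(I+Y)Q$ and $F_+=(Q^\alpha)^{-1}(\mathcal TG)Q$. By
\eqref{conj}, $SB_+=B_+^\alpha(A_++F_+)$.

We have $\|\tilde A^{\pm1}\|\le M^C$ and $\|A_+-\tilde A\|\le M^C\eta$, so
$\|A_+^{\pm1}\|\le M^C\le e^{t^2}$. Since $e^t\le K\le M^C$,
\[
\|B_+^{\pm1}\|_h\le e^MM^Ce^{hK}\le\exp(e^{t^2}),\qquad
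\|F_+\|_{h-1/t}\le M^Ce^{2hK-K^2/t}\le e^{-K}\le e^{-t^{16}} .
\]
This is \eqref{N1} at scale $t^2$.

\smallskip
\emph{Step 4: non-degeneracy.} Fix $|\zeta|=1$. The sets $\mathcal Z_{\zeta\omega^{p-q}}$ given
by Lemma~\ref{cartan} for the old normal form contain at most $Ct^3$ points in total. Discs of
radius $\rho=e^{-2t^2}$ about these points have too little area to cover $\frac12D_+$. Choose
$E\in\frac12D_+$ outside these discs.

The eigenvalues of $\tilde A(E)$ are the numbers $\omega^{-p}\lambda_i$, where $\lambda_i$ now
runs over the eigenvalues of $A(E)$ and $p$ is determined by $\lambda_i\in\Omega_p$. So each
factor of $\Delta_\zeta(\tilde A(E))$ has modulus $|\lambda_i-\zeta\omega^{p-q}\lambda_j|$ for
some $i\ne j$ and some $p,q$. By Lemma~\ref{cartan}, this is at least $e^{-Ct^5}$. As
$\Delta_\zeta$ is a polynomial,
\[
|\Delta_\zeta(A_+(E))|\ge e^{-Ct^5}-M^C\eta\ge e^{-t^6}.
\]
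This is \eqref{N2} at scale $t^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $|\varepsilon|<\varepsilon_0$ and $h=c/3$. At each scale $t=t_s$, choose at most $CM$ points
$E_0\in J$ whose discs $\frac12D$ cover $J$, and fix a $(t,h)$-normal form at each of them.
Assign every $E\in J$ to one of these discs that contains it, and let $B,A,F$ denote the
corresponding normal form. The \emph{resonant sites} of $(x,E)$ at scale $t$ are the points of
\[
\Lambda_t(x,E)=\bigl\{n\in\Z^d:\dist(z_n,\sigma(A(E)))<e^{-t^7}\bigr\}.
\]
Let $X_t$ be the set of phases $x$ such that, for some $E\in J$, there are two distinct resonant
sites in the ball $|n|\le e^{4t^2}$. Let $X$ be the set of phases that lie in $X_{t_s}$ for
infinitely many $s$. We show first that $X$ is small, and then that solutions decay when
$x\notin X$.

\begin{proposition}\label{phases}
The set $X$ has Hausdorff dimension zero.
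\end{proposition}

\begin{proof}
Let $x\in X_t$, with energy $E$ and resonant sites $n\ne n'$. Then $z_n$ and $z_{n'}$ are within
$e^{-t^7}$ of eigenvalues $\lambda_i$ and $\lambda_j$ of $A(E)$. Put $\zeta=\omega^{n-n'}$, so
that $z_n=\zeta z_{n'}$. Since $|z_n-z_{n'}|=|\zeta-1|\ge e^{-Ct^2}$, we have $i\ne j$. On the
other hand, $|\lambda_i-\zeta\lambda_j|<2e^{-t^7}$. Lemma~\ref{cartan} with $\rho=e^{-t^3}$
therefore gives a point $E_*\in\mathcal Z_\zeta$ with $|E-E_*|<e^{-t^3}$.

Both energies lie in $\frac34D$, so $\|A(E)-A(E_*)\|\le4M^2e^{-t^3}$ by Cauchy's estimate. By the
remark after \eqref{res}, $\lambda_i$ is within $e^{-t^3/(2m)}$ of an eigenvalue $\lambda_*$ of
$A(E_*)$. Hence
\[
|e^{2\pi\ii x}-\omega^{-n}\lambda_*|<2e^{-t^3/(2m)} .
\]
There are at most $e^{Ct^2}$ choices of $(E_0,n,n',E_*,\lambda_*)$. So $X_t$ is covered by
$e^{Ct^2}$ arcs of length $Ce^{-t^3/(2m)}$. Finally,
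$\sum_s\exp(Ct_s^2-\beta t_s^3/(2m))<\infty$ for every $\beta>0$.
\end{proof}

\begin{proposition}\label{decay}
Let $x\notin X$ and $E\in J$. If $H_{v,\varepsilon w,\alpha,x}u=Eu$ and $u_n=O((1+|n|)^d)$, then
$u_n=O(e^{-c|n|/4})$.
\end{proposition}

\begin{proof}
Assume $u\ne0$. Constants $C_u$ may depend on $u$ but not on the scale. Fix $t=t_s$ and write
$\Lambda=\Lambda_t(x,E)$. By \eqref{N1} and \eqref{dual}, the sequence $W=B^{-1}*U$ satisfies
\[
|W_n|\le C_ue^M(1+|n|)^d,\qquad (z_n-A)W_n=(F*W)_n .
\]
For $a\in\Z^d$, consider the finite quantity $\Sigma_a=\sum_n|W_n|e^{-h|n-a|}$. For
$n\notin\Lambda$, \eqref{res} gives
\[
|W_n|\le(3Me^{t^7})^m\sum_k\|\hat F(k)\|\,|W_{n-k}| .
\]
Since $e^{-h|n-a|}\le e^{h|k|}e^{-h|n-k-a|}$, these sites contribute at most
$(3Me^{t^7})^m\|F\|_h\Sigma_a\le\frac12\Sigma_a$ to $\Sigma_a$. Thus $\Sigma_a$ is at most twice
the contribution of $\Lambda$. Moreover, $|u_a|\le|(B*W)_a|\le\|B\|_h\Sigma_a$. As $h>3c/10$, we
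obtain
\begin{equation}\label{key}
\begin{aligned}
|u_a|&\le C_ue^{2M}\sum_{n\in\Lambda}(1+|n|)^de^{-h|n-a|}\\
&\le C_u(1+|a|)^d\exp\Bigl(2M-\frac{3c}{10}\dist(a,\Lambda)\Bigr).
\end{aligned}
\end{equation}

Apply \eqref{key} first at a fixed site $a$ with $u_a\ne0$. It shows that, for large $s$, the set
$\Lambda$ contains a point with $|n|\le M^2$. For large $s$ we also have $x\notin X_t$, so all
other points of $\Lambda$ satisfy $|n|>e^{4t^2}$.

Now let $e^{3t}\le|a|\le e^{3t^2}$. Then $M\le|a|^{1/3}$ and
$\dist(a,\Lambda)\ge|a|-|a|^{2/3}$, so \eqref{key} gives $|u_a|\le e^{-c|a|/4}$ once $s$ is large.
Since $t_{s+1}=t_s^2$, these ranges cover all sufficiently large $|a|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\notin X$ and $H=H_{v,\varepsilon w,\alpha,x}$. We recall the argument of Shnol and
Berezanskii \cite{Ber}. Let $\mu_{nk}=\langle\delta_n,\chi_{(\cdot)}(H)\delta_k\rangle$ and
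$\mu=\sum_n(1+|n|)^{-2d}\mu_{nn}$. The finite measure $\mu$ is supported in $J$ and has the same
null sets as the spectral resolution of $H$. By the Cauchy--Schwarz inequality, the densities
$u^k_n=d\mu_{nk}/d\mu$ satisfy $|u^k_n|\le(1+|n|)^d(1+|k|)^d$. For $\mu$-a.e.\ $E$, the spectral
theorem and dominated convergence give $Hu^k=Eu^k$ for all $k$. Also
$\sum_k(1+|k|)^{-2d}u^k_k=1$, so some $u^k$ is nonzero.

By Proposition~\ref{decay}, this $u^k$ lies in $\ell^2(\Z^d)$. So $\mu$ is carried by the
countable set of eigenvalues of $H$, and $H$ has an orthonormal basis of eigenfunctions. Every
eigenfunction is bounded, and is therefore $O(e^{-c|n|/4})$ by Proposition~\ref{decay}. Together
with Proposition~\ref{phases}, this proves the theorem.
\end{proof}

\end{document}
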